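\documentclass[leqno,10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=22 true cm,totalwidth=14 true cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bC}{\mathbf C}
\newcommand{\bK}{\mathbf K}
\newcommand{\hK}{\widehat{\mathbf K}}
\newcommand{\cD}{\mathcal D}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\hS}{\widehat S}
\newcommand{\hM}{\widehat M}
\newcommand{\hN}{\widehat N}
\newcommand{\Biso}{\mathcal B_q^{iso}}
\newcommand{\la}{\lambda}
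\newcommand{\sg}{\sigma}

\title{Uniqueness of analytic models\\ for $q$-difference modules with $|q|=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $q$ have absolute value $1$ and infinite multiplicative order. Write
$(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$ and assume that
\begin{equation}\tag{H}\label{H}
\sum_{n\ge0}\frac{x^n}{(q;q)_n}\quad\text{is convergent.}
\end{equation}
L.~Di Vizio has determined which $q$-difference modules over the field $\bK$ of
convergent Laurent series can be recovered from their extension to the field $\hK$ of
formal Laurent series:

\begin{thmintro}[{\cite[Thm.~3.6]{DV}}]\label{thm:DV}
For a $q$-difference module $M$ over $\bK$, the following are equivalent:
\begin{itemize}
\item every $q$-difference module over $\bK$ that is formally isomorphic to $M$ is
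isomorphic to $M$ over $\bK$;
\item $M$ is almost admissible.
\end{itemize}
\end{thmintro}

The modules with the first property form the category called $\Biso$ in \cite{DV}.
Almost admissibility, recalled in \S\ref{subsec:adm}, is a diophantine condition on
the ratios of the exponents attached to each slope of the Newton polygon.

The proof in \cite{DV} follows the route used for $|q|\ne1$
(\emph{cf.} \cite{Sauloy,vdPR,RSZ}). One factors operators analytically after a
ramification, descends to $\bK$, decomposes modules into indecomposable pure ones,
and compares the result with the formal classification of Y.~Soibelman and
V.~Vologodsky \cite{SV}. The later survey of Di Vizio and J.~Sauloy \cite{DS}
removes some diophantine assumptions from the decomposition theorem.\footnote{Our
description of \cite{DS} relies on its abstract, which refers to Thm.~5.9 and
Cor.~5.13 there.} We know of no proof of Theorem~\ref{thm:DV} that takes another route.

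$$\ast\ast\ast$$

The proof given here needs no decomposition theorem and no normal form, formal or
analytic. We fix a formal module $X$ and look at its \emph{models}, that is, the
$q$-difference modules over $\bK$ contained in $X$ and spanned by a basis of $X$.
Theorem~\ref{thm:DV} is the equivalence of the first two assertions below.

\begin{thmintro}\label{thm:intro}
For a $q$-difference module $X$ over $\hK$, the following are equivalent:
all models of $X$ are isomorphic; $X$ is almost admissible; $X$ has exactly one model.
\end{thmintro}

Everything comes from one triangular recursion. Each simple formal module $\hS$ has
an obvious model $S$. The recursion shows that a nonzero operator is always
surjective on $\hS/S$, and that it is injective there when the small divisors are
under control. Surjectivity lets us lift any model of a quotient of $X$ to a model of
$X$. Injectivity forces any model of an almost admissible $X$ to coincide with one
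built by such liftings. For the converse we lift two explicit models of quotients of
$X$ and compare them.

Several ingredients are borrowed. The recursion goes back to C.\,R.~Adams
\cite{Adams}, and our estimate for it is a variant of those of J.-P.~B\'ezivin
\cite[Thm.~6.1]{Bezivin} and of \cite[Lemma~2.10]{DV}. The simple modules are those
of \cite{SV} and \cite[Prop.~1.3]{vdPR}. Letting an operator act on formal series
modulo convergent ones is B.~Malgrange's method for differential equations
\cite{Malgrange}. The example in \S\ref{subsec:example} is adapted from
\cite[\S3.3]{DV}. Our contribution is the argument by lifting of models. All the
statements we use are proved below, over the complex numbers and over ultrametric
fields at the same time.

\section{Products of small divisors}

\begin{notation}
The field $\bC$ is either $\C$ or an algebraically closed ultrametric field, of any
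characteristic. A series is \emph{convergent} if its coefficients grow at most
geometrically. We put $\bK=\bC(\{x\})$ and $\hK=\bC((x))$. The element $q\in\bC$
has $|q|=1$, is not a root of unity, and satisfies \eqref{H}. We fix roots
$q^{1/h}$, $h\geq1$, with $(q^{1/kh})^k=q^{1/h}$.
\end{notation}

\begin{defn}
A bounded sequence $(u_n)_{n\ge1}$ in $\bC$, with finitely many zero terms, is
\emph{tame} if
$$
\sum_{k\le n,\ u_k\ne0}\log^+|u_k|^{-1}=O(n),\qquad\text{where }\log^+=\max(\log,0).
$$
\end{defn}

Tameness is clearly unaffected by a shift of the index.

\begin{lemma}\label{lem:tame}
Let $(u_n)$ and $(v_n)$ be bounded sequences with finitely many zero terms.
\begin{enumerate}
\item If $u_n\neq0$ for $n\geq n_0$, then $(u_n)$ is tame if and only if
$\sum_{n\ge n_0}x^n/(u_{n_0}\cdots u_n)$ converges.
\item The sequence $(u_nv_n)$ is tame if and only if both $(u_n)$ and $(v_n)$ are tame.
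\item If $(u_n)$ is tame, so is $(u_{kn})_n$ for every $k\ge1$.
\item If $p^s=q$ and $a^s\in q^\Z$ for some $s\ge1$, then $(1-ap^n)_n$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Boundedness gives $\log^+|u_n|^{-1}=-\log|u_n|+O(1)$. This proves 1. It also shows
that the sum attached to $(u_nv_n)$ is the sum of those attached to $(u_n)$ and
$(v_n)$, up to $O(n)$. Since all the terms are nonnegative, 2 and 3 follow. In 4, the
product of $1-ap^n$ by the bounded sequence $\sum_{j<s}(ap^n)^j$ is $1-a^sq^n$. This
is a shift of $1-q^n$, which is tame by \eqref{H}, and we apply 2.
\end{proof}

\section{Formal and convergent solutions of $q$-difference operators}

Let $\cD=\bK[\sg,\sg^{-1}]$ and $\hD=\hK[\sg,\sg^{-1}]$, with $\sg f(x)=f(qx)\sg$.
The \emph{order} of a nonzero operator is the difference between its highest and
lowest degrees in $\sg$. By Euclidean division, left ideals of both rings are
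principal.

\subsection{Slopes and exponents}

\emph{A rational number $\mu$ is always written $d/s$ in lowest terms, with $s\geq1$,
and $p$ then stands for $q^{1/s}$.} For a nonzero operator
$L=\sum a_{ij}x^j\sg^i\in\hD$ and $k\in\Z$, put
$$
\chi_k(T)=\sum_{sj-di=k}a_{ij}\,p^{-di(i-1)/2}\,T^i .
$$
Let $w$ be the least $k$ such that $\chi_k\neq0$, and let $\chi=\chi_w$. The terms of
$\chi$ correspond to the points $(i,j)$, with $a_{ij}\neq0$, at which $j-\mu i$ is
minimal. So $\mu$ is a \emph{slope} of the Newton polygon of $L$ exactly when $\chi$
has at least two terms, that is, when it has a nonzero root. The nonzero roots of
$\chi$ are the \emph{exponents} of the slope $\mu$. Up to a common factor, which does
not affect their ratios, they are the exponents of \cite[\S2.2]{DV}. Every operator
of positive order has at least one slope.

\subsection{The admissibility condition}\label{subsec:adm}

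\begin{defn}[{\cite[Def.~2.5]{DV}}]
A slope $\mu$ of $L$ is \emph{almost admissible} if, for some positive multiple $h$
of $s$, the series
$$
\sum_{n\ge0}\frac{x^n}{\prod_{a\in\Lambda}(a;q^{1/h})_n}
$$
converges. Here $\Lambda$ is the set of those ratios of two exponents of $\mu$ that
do not belong to $(q^{1/h})^{\Z_{\le0}}$. The operator $L$ is \emph{almost admissible}
if all its slopes are.
\end{defn}

\begin{lemma}\label{lem:adm}
The operator $L$ is almost admissible if and only if, for every slope $\mu$,
\begin{equation}\tag{A}\label{A}
(1-p^n\la/\la')_n\ \text{ is tame for all exponents $\la,\la'$ of $\mu$.}
\end{equation}
\end{lemma}

\begin{proof}
By parts 1 and 2 of Lemma~\ref{lem:tame}, the series converges if and only if
$(1-a(q^{1/h})^n)_n$ is tame for every $a\in\Lambda$. By part 4, this sequence is
always tame for the ratios $a$ left out of $\Lambda$. For $h=s$ the condition is thus
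\eqref{A}, and for any other $h$ it implies \eqref{A} by part 3.\footnote{The
compatibility of the roots $q^{1/h}$ is only a convenience. The rest of the paper
works with any choice of an $s$-th root $p$ of $q$ for each $\mu$. With incompatible
roots, take $p=(q^{1/h})^{h/s}$ for the sufficiency of the condition and $p=q^{1/s}$
for its necessity.}
\end{proof}

\subsection{A triangular recursion}

For $\mu\in\Q$ and $\la\in\bC^*$, let $\hS=\hS_{\mu,\la}$ be the $\hD$-module
$\bC((t))\,e$ defined by
$$
x=t^s,\qquad \sg\bigl(f(t)e\bigr)=\la t^{-d}f(pt)\,e .
$$
Let $S=\bC(\{t\})\,e$, a $\cD$-submodule of $\hS$, and put $e_n=t^ne$. The vectors
$e_0,\dots,e_{s-1}$ form a basis of $\hS$ over $\hK$ and of $S$ over $\bK$. We have
\begin{equation}\label{eq:action}
x^j\sg^i e_n=(\la p^n)^i\,p^{-di(i-1)/2}\,e_{n+sj-di},
\qquad\text{hence}\qquad
Le_n=\sum_{k\ge w}\chi_k(\la p^n)\,e_{n+k}.
\end{equation}

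\begin{prop}\label{prop:key}
Let $L\in\hD$ be nonzero and put $\delta_n=\chi(\la p^n)$ for $n\in\Z$.
\begin{enumerate}
\item If no $\delta_n$ vanishes, $L$ is bijective on $\hS$. Otherwise $L$ is not
injective on $\hS$.
\item We have $\hS=S+L\hS$.
\item If $L\in\cD$ and $(\delta_n)_{n\geq1}$ is tame, then $L$ is injective on $\hS/S$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:action}, the equation $Ly=g$, for $y=\sum y_ne_n$ and $g=\sum g_ne_n$,
reads
\begin{equation}\label{eq:rec}
\delta_ny_n=g_{n+w}-\sum_{m<n}\chi_{w+n-m}(\la p^m)\,y_m\qquad(n\in\Z).
\end{equation}
Let $F_n=\bC[[t]]\,e_n$. If $\delta_n\ne0$ for all $n\ge n_0$, then \eqref{eq:rec}
shows that $L:F_{n_0}\to F_{n_0+w}$ is bijective. This gives the first half of 1.
Since $p$ is not a root of unity, only finitely many $\delta_n$ vanish, so such an
$n_0$ always exists. Then 2 follows from $\hS=S+F_{n_0+w}$. If $\delta_n$ is the last
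term that vanishes, then $Le_n\in F_{n+1+w}=LF_{n+1}$, so $L$ kills an element of
$e_n+F_{n+1}$. This completes the proof of 1.

For 3, suppose that $g=Ly\in S$, and fix $n_0\geq1$ as above. After removing finitely
many terms of $y$, we may assume that $y\in F_{n_0}$. Since $|p|=1$ and the
coefficients of $L$ and $g$ converge, there are $A,B\ge1$ such that
$$
|\chi_{w+k}(\la p^m)|\le AB^k\quad(k\ge0,\ m\in\Z),\qquad
|g_{n+w}|\le AB^n\quad(n\ge n_0).
$$
In particular $|\delta_n|\le A$. Put $U_n=1+\sum_{m\le n}|y_m|B^{-m}$. For
$n\geq n_0$, equation \eqref{eq:rec} gives $|\delta_n|\,|y_n|B^{-n}\le AU_{n-1}$,
whence
$$
U_n\le\Bigl(1+\frac A{|\delta_n|}\Bigr)U_{n-1}\le\frac{2A}{|\delta_n|}\,U_{n-1}.
$$
Therefore $|y_n|\le(2AB)^n/|\delta_{n_0}\cdots\delta_n|$, and $y\in S$ by tameness.
\end{proof}

\section{Analytic models of formal $q$-difference modules}

\subsection{Modules and models}

A $q$-difference module over $\bK$, or \emph{analytic module}, is a $\cD$-module of
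finite dimension over $\bK$. A \emph{formal module} is defined in the same way with
$\hD$ and $\hK$. By the classical cyclic vector lemma,\footnote{The usual proof works
in any characteristic. Choose $m$ so that $m,\dots,\sg^{r-1}m$ are independent, with
$r$ as large as possible. Then $\bigwedge_{i=0}^r\sg^i(m+cx^kv)=0$ for all $c\in\bC$,
$k\in\Z$ and all vectors $v$. The coefficient of $c$ has the form
$x^k\sum_iq^{ik}\omega_i$, with $\omega_i$ independent of $k$. By Vandermonde's
determinant, $\omega_r=m\wedge\dots\wedge\sg^{r-1}m\wedge\sg^rv$ vanishes for every
$v$, so $r$ is the dimension of the module.} every such module is of the form
$\cD/\cD L$, respectively $\hD/\hD L$, where the order of $L$ is the dimension of the
module. The module is called \emph{almost admissible} if $L$ can be chosen almost
admissible. If $M=\cD/\cD L$, then $\hM=\hK\otimes_\bK M$ is $\hD/\hD L$.

\begin{defn}
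A \emph{model} of a formal module $X$ is a $\cD$-submodule of $X$ that is the
$\bK$-span of a $\hK$-basis of $X$.
\end{defn}

Up to isomorphism, the models of $\hM$ are the analytic modules formally isomorphic
to $M$. So $M$ belongs to $\Biso$ if and only if all models of $\hM$ are isomorphic.
Note that an isomorphism between two models of $X$ extends to an automorphism of $X$.

\subsection{Statement of the theorem}

\begin{thm}\label{thm:main}
For a formal module $X=\hD/\hD L$, the following are equivalent:
\begin{enumerate}
\item[(a)] all models of $X$ are isomorphic;
\item[(b)] $L$ is almost admissible;
\item[(c)] $X$ has exactly one model.
\end{enumerate}
\end{thm}

This is Theorem~\ref{thm:intro}, and Theorem~\ref{thm:DV} is obtained by taking
$X=\hM$. The implication (c)$\Rightarrow$(a) is trivial. We prove
(b)$\Rightarrow$(c) in \S\ref{subsec:suff} and (a)$\Rightarrow$(b) in
\S\ref{subsec:nec}.

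\subsection{An example with two exponents}\label{subsec:example}

Let $\hS=\hS_{\mu,\la}=\bC((t))e$ and $\hS'=\hS_{\mu,\la'}=\bC((t))e'$, and suppose
that $a=\la/\la'$ is not in $p^\Z$. The formal series
$$
\phi(t)=\sum_{n\ge0}\frac{t^n}{(ap;p)_n},\qquad E(t)=\sum_{n\ge0}\frac{t^n}{(p;p)_n}
$$
satisfy $a\phi(pt)=(1-t)\phi(t)+a-1$ and $E(pt)=(1-t)E(t)$. Hence the vector
$v=\phi(t)e+E(t)e'$ of $\hS\oplus\hS'$ satisfies
$$
\sg v=\la't^{-d}\bigl((1-t)v+(a-1)e\bigr).
$$
It follows that
\begin{equation}\label{eq:P}
P=\bC(\{t\})\,e+\bC(\{t\})\,v
\end{equation}
is stable under $\sg$ and $\sg^{-1}$. It is the $\bK$-span of the vectors $t^je$,
$t^jv$, $0\le j<s$, which form a $\hK$-basis of $\hS\oplus\hS'$. So $P$ is a model of
$\hS\oplus\hS'$, whether or not $\phi$ converges, and its projection to $\hS$ contains
$\phi(t)e$.

\subsection{Simple objects}

\begin{lemma}\label{lem:simple}
Let $X=\hD/\hD L$.
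\begin{enumerate}
\item The module $\hS_{\mu,\la}$ is simple and its endomorphisms are scalars. If
$\hS_{\mu,\la}\cong\hS_{\mu,\la'}$, then $(\la/\la')^s\in q^\Z$.
\item The module $\hS_{\mu,\la}$ is a quotient of $X$ if and only if $\mu$ is a slope
of $L$ with an exponent in $\la p^\Z$.
\item Every composition factor of $X$ is isomorphic to some $\hS_{\mu,\la}$ and is a
quotient of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $Q$ generate the annihilator of a nonzero $y\in\hS$. By
Proposition~\ref{prop:key}(1), the polynomial $\chi$ of $Q$ has a nonzero root, hence
at least two terms. Their degrees are congruent modulo $s$, because $d$ is prime to
$s$. So $\hD y$ has dimension at least $s$, and $\hD y=\hS$. Next, \eqref{eq:action}
gives $x^d\sg^se_n=\kappa\la^sq^ne_n$, where $\kappa\neq0$ depends only on $\mu$. The
eigenvalues of $x^d\sg^s$ on $\hS$ thus form the set $\kappa\la^sq^\Z$, and its
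eigenspaces are the lines $\bC e_n$. Since $e_0$ generates $\hS$, both remaining
claims follow.

2. Morphisms $X\to\hS$ correspond to solutions of $Ly=0$ in $\hS$. Apply
Proposition~\ref{prop:key}(1) and the simplicity of $\hS$.

3. An operator of positive order has a slope and an exponent. By 2, every simple
module is therefore isomorphic to some $\hS$. Suppose that $\hS$ is a quotient of a
submodule $X'$ of $X$. We can write $L=L_1L_2$ with
$X'=\hD L_2/\hD L\cong\hD/\hD L_1$, so $L_1$ is not injective on $\hS$. If $L$ were
injective on $\hS$, so would be $L_2$. Both would then be bijective by
Proposition~\ref{prop:key}(1), and so would be $L_1$. Hence $Ly=0$ has a nonzero
solution in $\hS$.
\end{proof}

By part 2, the slopes of $L$ and their exponents modulo $p^\Z$ depend only on $X$.
By Lemma~\ref{lem:adm}, so does the almost admissibility of $L$.

\subsection{Lifting models}

\begin{lemma}\label{lem:lift}
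Let $\pi:X\to Y$ be a surjection of formal modules and let $P$ be a model of $Y$.
Then $X$ has a model $N$ such that $\pi(N)=P$. One can choose $N$ so that the kernel
of $X/N\to Y/P$ is an iterated extension of $\cD$-modules $\hS/S$, where the $\hS$
are composition factors of $X$.
\end{lemma}

\begin{proof}
By induction along a composition series of $\ker\pi$, we may assume that $\ker\pi$ is
simple, and identify it with some $\hS$. Let $m$ generate $P$, with annihilator
$\cD L$, and let $\tilde m\in X$ lift $m$. Then $L\tilde m$ lies in $\hS=S+L\hS$
(Proposition~\ref{prop:key}(2)). After changing $\tilde m$ by an element of $\hS$, we
have $L\tilde m\in S$. Put
$$
N=S+\cD\tilde m .
$$
If $Q\in\cD$ and $Q\tilde m\in\hS$, then $Q\in\cD L$, so $Q\tilde m\in S$. Hence
$N\cap\hS=S$ and $\pi(N)=P$. A basis of $S$, together with a lift to $N$ of a basis
of $P$, is thus a basis both of $N$ over $\bK$ and of $X$ over $\hK$. So $N$ is a
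model, and the kernel of $X/N\to Y/P$ is $\hS/S$.
\end{proof}

\subsection{An almost admissible module has only one model}\label{subsec:suff}

Assume (b), and let $N$ be a model of $X$ given by Lemma~\ref{lem:lift} with $Y=0$.
Let $M=\cD m$ be any model of $X$. Since (b) depends only on $X$, we may take for $L$
a generator of the annihilator of $m$ in $\cD$.

Let $\hS=\hS_{\mu,\la}$ be a composition factor of $X$. By Lemma~\ref{lem:simple},
$\mu$ is a slope of $L$ with an exponent in $\la p^\Z$. Up to a factor of constant
nonzero absolute value, $\chi(\la p^n)$ is the product of the numbers $1-p^n\la/\la'$,
where $\la'$ runs through the exponents of $\mu$ with their multiplicities. This
sequence is tame by \eqref{A} and Lemma~\ref{lem:tame}(2). By
Proposition~\ref{prop:key}(3), $L$ is injective on $\hS/S$.

As $X/N$ is an iterated extension of such modules, $L$ is injective on $X/N$. But
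$Lm=0$, so $m\in N$. Thus $M\subset N$, and $M=N$ because their dimensions agree.
This proves (c).

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}\label{subsec:nec}

Assume (a).

\medskip\noindent
\emph{Step 1. For every $\hS=\hS_{\mu,\la}$, every morphism $f:X\to\hS$ maps every
model of $X$ into $S$.}

Choose a surjection $\pi:X\to\hS^{\,r}$ with $r\geq0$ maximal. Any $f:X\to\hS$
vanishes on $\ker\pi$, since otherwise $(\pi,f)$ would map $X$ onto $\hS^{\,r+1}$.
By Lemma~\ref{lem:simple}(1), $f$ is therefore a $\bC$-linear combination of the
components of $\pi$. Lift the model $S^r$ to a model $N$ of $X$. Then $f(N)\subset S$
for every $f$. By (a), any other model is $u(N)$ for an automorphism $u$ of $X$, and
$f(u(N))=(f\circ u)(N)\subset S$.

\medskip\noindent
\emph{Step 2. Condition \eqref{A} holds for every slope $\mu$ of $L$.}

Let $\la,\la'$ be exponents of $\mu$ and put $a=\la/\la'$. If $a^s\in q^\Z$, then
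$(1-ap^n)$ is tame by Lemma~\ref{lem:tame}(4). Otherwise, by Lemma~\ref{lem:simple},
$\hS=\hS_{\mu,\la}$ and $\hS'=\hS_{\mu,\la'}$ are non-isomorphic simple quotients of
$X$, so $X$ maps onto $\hS\oplus\hS'$. Lift the model \eqref{eq:P} to a model of $X$.
The image of this lift in $\hS$ contains $\phi(t)e$. By Step 1 the series $\phi$
converges, which means that $(1-ap^n)$ is tame.

\medskip
By Lemma~\ref{lem:adm}, this proves (b), and hence Theorem~\ref{thm:main}.\qed

\section{The category $\Biso$. Comparison with the proof in \cite{DV}}

In \cite{DV} the main theorem is also read as an equivalence of categories. In our
setting this follows from the uniqueness of the model.

\begin{cor}\label{cor:equiv}
The functor $M\mapsto\hM$ is an equivalence from $\Biso$ to the category of almost
admissible formal modules.
\end{cor}

\begin{proof}
The functor is clearly faithful, and it is essentially surjective by
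Theorem~\ref{thm:main}. Let $M,N$ be in $\Biso$, and let $f:\hM\to\hN$ be a morphism
with image $Y$. As a quotient of $\hM$, the module $Y$ is almost admissible
(Lemmas~\ref{lem:simple}(2) and~\ref{lem:adm}), so it has a unique model $P$. A lift
of $P$ to $\hM$ can only be $M$, so $f(M)=P$. In the same way, a model of $\hN/Y$
lifts to $N$. Counting dimensions, we see that $N\cap Y$ is a model of $Y$, so it
equals $P$. Therefore $f(M)\subset N$.
\end{proof}

In particular, formal projectors of an almost admissible module converge. Every
direct sum decomposition provided by the formal classification \cite{SV} is
therefore defined over $\bK$. The analytic decomposition \cite[Thm.~3.14]{DV}, which
is a step in the original proof, becomes a consequence of the main theorem and of the
formal theory.

The two proofs share the estimate for the recursion and the series $\phi$. The
factorization theorems, the formal and analytic structure theorems and the descent
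from $\bK(x^{1/h})$ are all replaced by Lemmas~\ref{lem:simple} and~\ref{lem:lift}.
Fractional slopes, multiple exponents and exponents congruent modulo $p^\Z$ need no
separate treatment. Nor do we need the $q$-Kummer identity of \cite[\S1]{DV}, because
the model \eqref{eq:P} produces the very series that defines admissibility.

\begin{rmk}
Without \eqref{H}, the category $\Biso$ contains only the zero module. Indeed, Step~1
does not use \eqref{H}. A nonzero $X$ has a quotient $\hS$, of which
$\bC(\{t\})E(t)e$ is a model. If (a) holds, lifting this model shows that $E$
converges. So $(1-p^n)$ is tame, and \eqref{H} follows from Lemma~\ref{lem:tame}(3).
\end{rmk}

\begin{thebibliography}{vdPR}

\bibitem[Ad]{Adams}
C.\,R. Adams, \emph{On the linear ordinary $q$-difference equation},
Ann. of Math. (2) \textbf{30} (1929), 195--205.

\bibitem[B\'e]{Bezivin}
J.-P. B\'ezivin, \emph{Sur les \'equations fonctionnelles aux $q$-diff\'erences},
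Aequationes Math. \textbf{43} (1992), 159--176.

\bibitem[DV]{DV}
L. Di Vizio, \emph{Local analytic classification of $q$-difference equations with
$|q|=1$}, J. Noncommut. Geom. \textbf{3} (2009), 125--149. Statements are numbered as
in arXiv:0802.4223.

\bibitem[DS]{DS}
L. Di Vizio and J. Sauloy, \emph{Outils pour la classification locale des
\'equations aux $q$-diff\'erences lin\'eaires complexes}, in: Arithmetic and Galois
theories of differential equations, S\'emin. Congr. \textbf{23}, Soc. Math. France,
2011.

\bibitem[Ma]{Malgrange}
B. Malgrange, \emph{Sur les points singuliers des \'equations diff\'erentielles},
Enseign. Math. (2) \textbf{20} (1974), 147--176.

\bibitem[vdPR]{vdPR}
M. van der Put and M. Reversat, \emph{Galois theory of $q$-difference equations},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{16} (2007), 665--718.

\bibitem[RSZ]{RSZ}
J.-P. Ramis, J. Sauloy and C. Zhang, \emph{Local analytic classification of
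$q$-difference equations}, Ast\'erisque \textbf{355} (2013).

\bibitem[Sa]{Sauloy}
J. Sauloy, \emph{La filtration canonique par les pentes d'un module aux
$q$-diff\'erences et le gradu\'e associ\'e}, Ann. Inst. Fourier \textbf{54} (2004),
181--210.

\bibitem[SV]{SV}
Y. Soibelman and V. Vologodsky, \emph{Noncommutative compactifications and elliptic
curves}, Int. Math. Res. Not. (2003), no.~28, 1549--1569.

\end{thebibliography}
\end{document}
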